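\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cF}{\mathcal F}\newcommand{\R}{\mathbb R}

\title{\bf Asymptotic stability of large-amplitude Riemann solutions to the radiative Euler equations on the line and on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behavior of the one-dimensional radiative Euler equations. Earlier stability theorems for wave patterns containing a shock or a contact wave require these waves to be weak. We prove that every Riemann solution without vacuum, with no restriction on the strength of its three waves or on the adiabatic exponent, is asymptotically stable when the radiation is sufficiently weak. The shock profiles then contain a subshock and may have a Zel'dovich spike. For radiation of any strength the same conclusion holds if the shocks are weak or absent, the rarefaction and contact waves still being arbitrary. Stability is with respect to small perturbations of a pattern whose waves have separated and spread. We also treat the supersonic inflow problem and the piston problem on the half line. The proof is an energy method in which the subshocks are free boundaries and the entropy mode is weighted by a supersolution of the linearized contact wave equation.
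\end{abstract}

\tableofcontents

\section{Introduction}
In Lagrangian mass coordinates, the planar motion of an inviscid radiating gas obeys the radiative Euler equations \cite{VK}
\begin{equation}\label{RE}
\begin{cases}
v_t-u_x=0,\qquad u_t+p_x=0,\\
(c_v\theta+\tfrac12u^2)_t+(pu)_x+q_x=0,\\
-(q_x/v)_x+vq+\delta(\theta^4)_x=0 .
\end{cases}
\end{equation}
Here $v>0$, $u$, $\theta>0$ and $q$ are the specific volume, velocity, temperature and radiative heat flux, $p=\theta/v$, and $c_v=1/(\gamma-1)$ with $\gamma>1$. The gas constant and the absorption coefficient are scaled to one, and $\delta>0$ measures the strength of the radiation. We write $U=(v,u,\theta)$ and prescribe
\begin{equation}\label{data}
U(x,T)=U_0(x)\to U_\pm\qquad\text{as }x\to\pm\infty .
\end{equation}
Since the system is autonomous, the initial time $T$ only serves to label the wave patterns.

Hamer \cite{Ham} reduced \eqref{RE} to a scalar model, whose shock profiles were analyzed by Kawashima and Nishibata \cite{KN}. Ji, Zhang and Zhu \cite{JZZ}, following the classification of Liu, Matsumura and Nishihara \cite{LMN}, proved for this model the stability of weak rarefaction waves, stationary solutions and their superpositions on the half line. The question behind these works is whether the gas itself relaxes to the pattern predicted by the Riemann problem, whatever the size of the waves.

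For \eqref{RE}, shock profiles exist at every amplitude \cite{LCG1,CGLL,Mas}. They may contain a jump, called a subshock, and their temperature may overshoot in a Zel'dovich spike. Stability was proved for rarefaction waves in \cite{Lin}, for contact waves in \cite{WX}, for their superposition in \cite{Xie}, for one shock in \cite{LCG2,NPZ}, for two shocks in \cite{FRX1}, and for the inflow problem in \cite{FRX2,FRX3}. The most recent result is that of Cheng and Eun \cite{CE}, who treat a rarefaction wave, a contact wave and a shock of small total strength. In all these theorems every shock and every contact wave is weak, and the profiles are smooth.

In the absence of vacuum, the Riemann solution of the Euler equations with data $U_\pm$ is one of
\[
(1)\ R_1\text{-}C\text{-}R_3,\qquad(2)\ R_1\text{-}C\text{-}S_3,\qquad(3)\ S_1\text{-}C\text{-}R_3,\qquad(4)\ S_1\text{-}C\text{-}S_3,
\]
where $R$, $C$, $S$ denote rarefaction waves, contact discontinuities and shocks, and some waves may be trivial. We prove that all four patterns are asymptotically stable \emph{at arbitrary amplitude} if $\delta$ is small. For arbitrary $\delta$ we prove the same when the shocks are weak; in particular, case (1) needs no restriction at all. The case in which neither $\delta$ nor the shock strength is small remains open here. Three difficulties have to be overcome.

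\textbullet\ A strong subshock is a free boundary. It dissipates the relative entropy if the gas ahead of it is given a large weight. This is the linear form of a property of extremal shocks found by Leger and Vasseur \cite{LV} and Kang and Vasseur \cite{KV1}. The tails of the profile are of size $\delta$, and we control them by weights of Goodman's type \cite{Goo}.

\textbullet\ A strong contact wave produces terms of the critical size $1/t$ with no small factor, so the absorption argument of \cite{HLM} is not available. We change the weight of the entropy mode by means of a supersolution (Lemma \ref{le-rho}), in the spirit of the general relative entropy method \cite{MMP}. This couples the entropy and acoustic modes, and the coupling turns out to be a time derivative up to controlled terms.

\textbullet\ The radiation neither smooths nor acts on all components. We recover the derivatives by the compensation method of Shizuta and Kawashima \cite{SK}, in the form of damping estimates like those used for subshocks in \cite{YZ,FR}.

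For weak shocks we use the method of $a$-contraction with shifts \cite{KV2,KVW}, as adapted to \eqref{RE} in \cite{CE}.

Section \ref{s2} constructs the waves and states the theorems. Section \ref{s3} treats the Cauchy problem, and Section \ref{s4} the half line.

\medskip\noindent\textbf{Notations.} The norms of $L^2$, $H^1$ and $L^\infty$ are $\|\cdot\|$, $\|\cdot\|_1$ and $|\cdot|_\infty$, and $\|\omega\|_*=\|\omega\|_1+|\omega_x|_\infty$. Derivatives are always taken off the subshocks. Integrals without indication are in $x$ over the whole domain, and $\langle y\rangle=(1+y^2)^{1/2}$.

\section{Preliminaries and Main Theorems}\label{s2}
Put $c_p=c_v+1$, $s=c_v\ln\theta+\ln v$, $\lambda=\sqrt{\gamma p/v}$ and $(\lambda_1,\lambda_2,\lambda_3)=(-\lambda,0,\lambda)$. The last equation of \eqref{RE} says that $q=-\delta N$, where $(J,N)$ is the bounded continuous solution of
\begin{equation}\label{JN}
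J_x=vN,\qquad N_x=v(J-\theta^4).
\end{equation}
Hence the Rankine--Hugoniot conditions are those of the Euler equations, and off the jumps
\begin{equation}\label{pus}
p_t+\lambda^2u_x=(\gamma-1)\delta N_x/v,\qquad u_t+p_x=0,\qquad s_t=\delta N_x/\theta .
\end{equation}
An increment $(\pi,\psi,h)$ of $(p,u,s)$ at the state $U$ has the \emph{characteristic components}
\begin{equation}\label{w}
w_1=(\pi/\lambda-\psi)/\sqrt2,\qquad w_2=\sqrt{\theta/c_p}\,h,\qquad w_3=(\pi/\lambda+\psi)/\sqrt2 .
\end{equation}

Let $U^E(x/t)$ be the Riemann solution, assumed free of vacuum, and let $4\kappa=\min v^E$. Its constant states are $U_-,U_*,U^*,U_+$, and the middle two share the pressure $p_*$ and the velocity $u_*$. Let $I_n$ be the set of speeds occupied by the $n$-th wave, so that $I_2=\{0\}$. Let $\cS\subset\{1,3\}$ be the set of shock families. For $n\in\cS$, $\sigma_n$ is the shock speed and $\Delta_n>0$ is the size of the jump of $v$. We consider two regimes.
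\begin{itemize}
\item[(A)] \emph{Weak radiation:} $\delta<\delta_0$, where $\delta_0>0$ depends only on $\gamma$ and $U_\pm$.
\item[(B)] \emph{Weak shocks:} $\delta>0$ is arbitrary and $\Delta_n\le\Delta_0$ for $n\in\cS$, where $\Delta_0>0$ depends only on $\gamma$, $\delta$ and a compact set containing the four states.
\end{itemize}
The numbers $\delta_0$ and $\Delta_0$ are determined in the proof. Constants $C_0,c_0$ depend only on the quantities on which $\delta_0$, respectively $\Delta_0$, may depend. Constants $C,c$ may depend on $\gamma,\delta,U_\pm$, but not on $t$, $T$ or the perturbation. Arguments for $3$-shocks apply to $1$-shocks through the reflection $(x,u,q)\mapsto(-x,-u,-q)$.

\subsection{Construction and Properties of the Smooth Rarefaction Wave}
Let the $n$-th wave be a rarefaction wave, $I_n=[\xi^-,\xi^+]$, and let $\mathcal U(\xi)$ be its state with $\lambda_n=\xi$. With $W^0(\xi)=\min\{\max\{\xi,\xi^-\},\xi^+\}$ and an even mollifier $\varrho\ge0$ supported in $[-1,1]$, set
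\[
W(x,t)=\int\varrho(\tau)W^0\Big(\frac{x-\tau\sqrt t}{t}\Big)d\tau,\qquad U_n=\mathcal U(W),\qquad J_n=\theta_n^4 .
\]
\begin{lem}\label{le-R}
We have $0\le W_x\le1/t$, and $W=W^0(x/t)$ outside the corner sets $|x-\xi^\pm t|\le\sqrt t$. On the corner sets, the derivatives of $W$ of order at least two, and $W_t+WW_x$ with its $x$-derivative, are $O(t^{-3/2})$.
\end{lem}
\begin{proof}
The first two claims hold because $W^0$ is piecewise affine and $\varrho$ is even. Moreover $W_x=t^{-1}\int\varrho\,d\tau$ and $W_t+(x/t)W_x=\frac12t^{-3/2}\int\tau\varrho\,d\tau$, both integrals being taken between the points $(x-\xi^\pm t)/\sqrt t$. On the corner sets the derivatives of these points, and also $W-x/t$, are $O(t^{-1/2})$.
\end{proof}

\subsection{Construction and Properties of the Contact Wave}
Let $y=x/\sqrt t$ and $g=t^{-1}\langle y\rangle^{-4}$. By \cite{DP}, the problem
\[
\Theta_t=(D\Theta_x)_x,\qquad D=4\delta p_*\Theta^2/c_p,\qquad\Theta(-\infty)=\theta_*,\quad\Theta(+\infty)=\theta^*
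\]
has a smooth monotone self-similar solution $\Theta(y)$ for any positive end values. Its derivatives have Gaussian decay, since $(D\Theta')'=-y\Theta'/2$. The contact wave is
\[
U_2=(\Theta/p_*,\ u_*+D\Theta_x/p_*,\ \Theta),\qquad J_2=\Theta^4 .
\]
\begin{lem}\label{le-rho}
There is a smooth function $\rho(y)\ge c$ such that
\[
\rho_t-(D\rho)_{xx}\ge cg,\qquad |\rho-\Theta|\le C\langle y\rangle^{-4},\qquad|\rho_t|+\rho_x^2+|\rho_{xx}|\le Cg .
\]
\end{lem}
\begin{proof}
Differentiating the family of solutions $k\Theta(x,k^2t)$ at $k=1$ shows that $\rho_0=\Theta-y\Theta'$ solves $\rho_t=(D\rho)_{xx}$. It is bounded below by a positive constant. Indeed, suppose that $\Theta$ is nondecreasing. For $y\le0$ we have $\rho_0\ge\Theta$. For $y>0$ the equation gives $(\Theta^3)''\le0$, hence $\Theta''\le0$ and $\rho_0'=-y\Theta''\ge0$. The other case follows by reflection.

Let $B=y/(2D)+2(D\rho_0)'/(D\rho_0)$. This function is asymptotic to a positive multiple of $y$ at each end. So all solutions of $k'+Bk=\langle y\rangle^{-4}$ satisfy $|k|\le C\langle y\rangle^{-5}$ and $|k'|\le C\langle y\rangle^{-4}$. The homogeneous equation has a positive integrable solution, and we may therefore arrange $\int k\,dy=0$. For small $\epsilon>0$, the function $\rho=\rho_0(1+\epsilon\int_y^\infty k)$ is bounded below and satisfies $\rho_t-(D\rho)_{xx}=\epsilon D\rho_0\,g$.
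\end{proof}

\subsection{Construction and Properties of the Shock Profiles}
We look for traveling waves $(U_3,J_3,N_3)(\xi)$, $\xi=x-\sigma t$, $\sigma=\sigma_3$, from $U^*$ to $U_+$. Their existence is known \cite{LCG1,Mas}, but we need uniform estimates. If $\mathbf U$ and $\mathbf F$ are the conserved variables and the flux of the Euler equations, the profile satisfies \eqref{JN} and
\begin{equation}\label{alg}
\mathbf F(\mathbf U)-\sigma\mathbf U=\mathbf F(\mathbf U_+)-\sigma\mathbf U_++(0,0,\delta N).
\end{equation}
\begin{lem}\label{le-A}
In regime {\rm(A)} there is a profile that is smooth for $\xi\ne0$ and has a Lax shock at $\xi=0$. For $\pm\xi>0$ and $0\le k\le4$,
\[
\delta^{-1}|\partial^k(U_3-U_3(\pm\infty))|+|\partial^k(J_3-J_3(\pm\infty))|+|\partial^kN_3|\le C_0e^{-\kappa|\xi|}.
\]
\end{lem}
\begin{proof}
Since $\sigma$ is not a characteristic speed at either end state, \eqref{alg} determines $U$ as a smooth function of $\delta N$ near each of them. On each half line, \eqref{JN} becomes a planar system that depends smoothly on $\delta$ and has a saddle. For $\delta=0$ it is linear with eigenvalues $\pm v$. The right stable manifold is then $J+N=\theta_+^4$, and the left unstable manifold is $J-N=(\theta^*)^4$. These lines meet transversally, so the manifolds still meet for small $\delta$. We join the two orbits at $\xi=0$. As $N$ is continuous, \eqref{alg} gives the jump conditions.
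\end{proof}

The next estimates are also proved in \cite{CE}. We give a short derivation, by singular perturbation as there.
\begin{lem}\label{le-B}
In regime {\rm(B)} there is a $C^5$ profile such that $Y=(v_3-v^*)/\Delta$, $\Delta=\Delta_3$, satisfies
\[
Y'=k_*\Delta\,Y(1-Y)(1+O(\Delta)),\qquad k_*=\frac{\sigma\gamma(\gamma+1)}{8\delta(\gamma-1)^2(\theta^*)^3}.
\]
Moreover $u_3'=-\sigma v_3'$, $|s_3'|\le C_0\Delta v_3'$ and $|\partial^{k+1}U_3|+|\partial^kN_3|\le C_0\Delta^kv_3'$ for $0\le k\le3$.
\end{lem}
\begin{proof}
By \eqref{alg}, $p=p_*-\sigma^2\Delta Y$, $u=u_*-\sigma\Delta Y$ and $q=k_1\Delta^2Y(1-Y)$, where $k_1=\frac12\sigma^3c_v(\gamma+1)$. Put $Y'=v\Delta Y(1-Y)m(Y)$. The last equation of \eqref{RE} becomes
\[
\Delta^2\big(Y(1-Y)(1-2Y)m\big)_Y=1/m-B(Y),\qquad B=-\frac{\delta}{k_1}\frac{d(\theta^4)}{dv}=\frac{v^*}{k_*}+O(\Delta).
\]
Here we used $\sigma^2=\gamma p_*/v^*+O(\Delta)$. This equation says that the graph of $m$ is invariant under
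\[
\dot Y=\Delta^2Y(1-Y)(1-2Y),\qquad\dot m=1/m-B(Y)-\Delta^2(1-6Y+6Y^2)m .
\]
When the small parameter $\Delta^2$ is set to zero, $m=1/B$ is a normally attracting curve of equilibria. Fenichel's theorem \cite{Fen} gives a locally invariant graph $m=1/B+O(\Delta^2)$ over a neighborhood of $[0,1]$, bounded in $C^5$. The estimates follow by differentiation and from $-\sigma s_3'=\delta N_3'/\theta_3$.
\end{proof}

\subsection{Preliminary Lemmas}
Let $\mathcal H(U^a,\sigma)$ be the state behind a $3$-shock of speed $\sigma$ with the state $U^a$ ahead. The following fact is the infinitesimal form of a monotonicity property used in \cite{LV}.
\begin{lem}\label{le-H}
Let $\tau_i$ be the characteristic components of $\partial_\sigma\mathcal H$ at $U^b=\mathcal H(U^a,\sigma)$. Then $\sum_i(\sigma-\lambda_i(U^b))\tau_i^2<0$. In particular $\tau_3\ne0$.
\end{lem}
\begin{proof}
Let $S(\mathbf U)=-s$ and $\boldsymbol\tau=\partial_\sigma\mathbf U^b$. In the components \eqref{w}, $\theta S''$ is the identity and $\mathbf F'$ is $\mathrm{diag}(\lambda_i)$. Differentiating the jump conditions gives $(\sigma-\mathbf F')\boldsymbol\tau=\mathbf U^a-\mathbf U^b$. So the sum equals
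\[
\theta^bS''(\boldsymbol\tau,\mathbf U^a-\mathbf U^b)=-\theta^b\,\partial_\sigma\big[S(\mathbf U^a)-S(\mathbf U^b)-S'(\mathbf U^b)(\mathbf U^a-\mathbf U^b)\big].
\]
With $\Phi(\xi)=\xi-1-\ln\xi$ and $(u^a-u^b)^2=(p^b-p^a)(v^a-v^b)$, the bracket is
\[
\Phi(v^a/v^b)+c_v\Phi(\theta^a/\theta^b)+\tfrac12(1-p^a/p^b)(v^a/v^b-1).
\]
In terms of $\mathsf M=\sigma/\lambda(U^a)>1$,
\[
\frac{v^a}{v^b}=\frac{(\gamma+1)\mathsf M^2}{(\gamma-1)\mathsf M^2+2},\qquad\frac{p^b}{p^a}=\frac{2\gamma\mathsf M^2-\gamma+1}{\gamma+1}.
\]
These ratios and $\theta^b/\theta^a$ exceed one and have positive derivatives. Hence the bracket has a positive derivative. The last claim holds because $\sigma>\lambda_1,\lambda_2$.
\end{proof}

We now join the waves. Fix $\ell>0$ such that $I_1,I_2,I_3$ are more than $5\ell$ apart. Let $\chi_n(x/t)\in[0,1]$ be smooth, equal to $1$ within distance $\ell$ of $I_n$ and to $0$ beyond distance $2\ell$, and let $Z_n$ be its support. For $n\in\cS$, let $X_n(t)$ be a curve with $|X_n-\sigma_nt|\le\ell t/2$ and $|\dot X_n-\sigma_n|\le1$, and evaluate the $n$-th profile at $x-X_n(t)$. For large $t$ define
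\begin{equation}\label{comp}
\begin{gathered}
(\bar v,\bar u,\bar J)=\sum_n\chi_n\,(v_n,u_n,J_n)+\Big(1-\sum_n\chi_n\Big)\big(v^E,u^E,(\theta^E)^4\big),\\
\bar N=\bar J_x/\bar v,\qquad\bar\theta^4=\bar J-\bar N_x/\bar v,\qquad\bar q=-\delta\bar N .
\end{gathered}
\end{equation}
Thus \eqref{JN} holds exactly. Let $f=(f_1,f_2,f_3)$ be the left side minus the right side of \eqref{pus} for $\bar U=(\bar v,\bar u,\bar\theta)$. Put
\[
\mu=\sum_{n\in\cS}\mu_n,\qquad\mu_n=\begin{cases}e^{-\kappa|x-X_n|}&\text{in (A)},\\|\partial_xv_n|&\text{in (B)},\end{cases}\qquad\Omega=(\mu+g+t^{-3/2})^{1/2}.
\]
\begin{lem}\label{le-comp}
For large $t$ the following statements hold.

{\rm(i)} $|\bar U_x|+|\bar U_t|+|\bar N|\le C\Omega$ and $|\bar U_{xx}|+|\bar N_x|+|\bar N_{xx}|\le C\Omega^2$.

{\rm(ii)} $|\bar U_x|+|\bar U_t|+\delta|\bar N|+\delta|\bar N_x|\le C_0\delta\mu+Ct^{-1/2}$. Where $\chi_2\neq1$, $t^{-1/2}$ may be replaced by $t^{-1}$.

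{\rm(iii)} $f=f^0-\sum_{n\in\cS}(\dot X_n-\sigma_n)\chi_n\partial_x(p_n,u_n,s_n)$ with $\|f^0\|_*\le Ct^{-5/4}$.

{\rm(iv)} For $n\in\cS$, where $\chi_n=1$, $\bar U$ is the shock profile and $f^0=0$. Where $0<\chi_n<1$, for any $n$, $\bar U$ and $U_n$ are within $Ce^{-ct}$ of a constant, together with their derivatives.

{\rm(v)} In a rarefaction zone, $\bar v_t\ge-Ct^{-3/2}$ and $|\bar s_t|+|\bar N_x|\le Ct^{-3/2}$.

{\rm(vi)} In $Z_2$, $\bar\theta=\Theta+O(g)$, $\bar p=p_*+O(g)$ and $\delta\bar N_x=c_p\Theta_t+O(g/t)$. Each $x$-derivative of the first two errors gains $t^{-1/2}$, and a $t$-derivative gains $t^{-1}$. Also $|\bar u_x|+|\bar v_t|\le Cg$.
\end{lem}
\begin{proof}
Statement (iv) follows from the decay of the waves and from \eqref{JN} for the profile. Motion of the profile at speed $\dot X_n$ produces the last term in (iii).

In a rarefaction zone, Lemma \ref{le-R} shows that $\bar N_x$, $\bar\theta-\theta_n$, $f$ and their derivatives are $O(t^{-3/2})$ on the corner sets, $O(t^{-2})$ in the fan, and zero elsewhere. These sets have lengths $O(\sqrt t)$ and $O(t)$, which gives (iii). Further, $\bar v_t=-W\,v'(W)W_x+O(t^{-3/2})$, and $\xi v'(\xi)<0$ along both rarefaction curves. This gives (v).

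For the contact wave, $\partial_tv_2=\partial_xu_2$ and $\delta\,\partial_xJ_2/v_2=c_pD\Theta_x$. This gives (vi) and $|f|+|f_x|\le Ct^{-1/2}g$, hence (iii). The bounds (i) and (ii) follow from these computations and Lemmas \ref{le-A} and \ref{le-B}.
\end{proof}

\subsection{Main Theorems}
We take $X_n(T)=\sigma_nT$. The curves $X_n$ are called \emph{subshocks} in regime (A); in regime (B) there are no subshocks. A datum $U_0$ is \emph{admissible} if
\begin{itemize}
\item it is $C^1$ up to the subshocks from each side;
\item $U_0-\bar U(T)$ is piecewise $H^1$, with derivative tending to zero at infinity;
\item the Rankine--Hugoniot conditions and their first time derivatives, computed from \eqref{RE}, hold at the subshocks.
\end{itemize}
These are the usual compatibility conditions. The datum $\bar U(T)$ satisfies them by Lemma \ref{le-comp}(iv).

\begin{thm}[Cauchy problem]\label{th1}
Let $\gamma>1$, and let $U_\pm$ be any states whose Riemann solution has no vacuum. In each of the regimes {\rm(A)} and {\rm(B)} there are $\varepsilon_0,T_0,C>0$ with the following property. If $T\ge T_0$ and $U_0$ is admissible with $\|U_0-\bar U(T)\|_*\le\varepsilon_0$, then \eqref{RE}--\eqref{data} has a unique piecewise $C^1$ solution for all $t\ge T$. For suitable $C^1$ curves $X_n$, $n\in\cS$,
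\begin{multline*}
\sup_{t\ge T}\|U-\bar U\|_*^2+\int_T^\infty\Big(\|(U-\bar U)_x\|^2+\|q-\bar q\|_1^2+\sum_{n\in\cS}|\dot X_n-\sigma_n|^2\Big)dt\\
\le C\big(\|U_0-\bar U(T)\|_*^2+T^{-1/4}\big),
\end{multline*}
and, as $t\to\infty$,
\[
\sup_x|\partial_x^k(U-\bar U,\,q-\bar q)(x,t)|\to0\quad(k=0,1),\qquad\dot X_n(t)\to\sigma_n .
\]
In regime {\rm(A)} the curves $X_n$ are Lax shocks and are the only discontinuities. In regime {\rm(B)} the solution is $C^1$.
\end{thm}

In the inflow problem the gas enters a fixed half line with the state $U_-$, $u_->0$. In mass coordinates the boundary is $x=\sigma_0t$, where $\sigma_0=-u_-/v_-$.

\begin{thm}[Inflow problem]\label{th2}
Suppose that $\sigma_0<\min I_1$, so that all three waves travel into the domain. Then Theorem \ref{th1} holds on $x>\sigma_0t$ with the boundary conditions $U=U_-$, $q=0$, for admissible data compatible with them up to first order.
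\end{thm}

\begin{thm}[Piston problem]\label{th3}
Consider \eqref{RE} on $x>0$ with $u(0,t)=u_-$, $q(0,t)=0$ and far field $U_+$, where $u_-\ne u_+$ and $u_+-u_-<2\sqrt{\gamma\theta_+}/(\gamma-1)$. Then Theorem \ref{th1} holds for data whose extension, even in $(v,\theta)$ and odd in $u-u_-$, is admissible. The limit is a shock profile if $u_->u_+$, and a rarefaction wave if $u_-<u_+$.
\end{thm}

\begin{remark}\rm
The wave $\bar U$ differs from $U_1+U_2+U_3-U_*-U^*$ by $O(t^{-1/2})$ uniformly, also when the rarefaction waves are replaced by the centered ones. Multiplying all densities by $k$ is equivalent to dividing $\delta$ by $k$. For a given gas, regime (A) therefore contains every Riemann pattern at sufficiently high density. It includes profiles with a Zel'dovich spike, which occur for all sufficiently strong shocks when $\gamma<3$ \cite{Mas}. The condition $T\ge T_0$ means that the waves are initially separated and spread. No such condition is needed for the weak pattern of \cite{CE}.
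\end{remark}

\section{Asymptotics to the Composite Wave}\label{s3}
\subsection{Reformulation of the Problem}
Set
\begin{gather*}
\omega=(\pi,\psi,h)=(p-\bar p,\,u-\bar u,\,s-\bar s),\qquad\phi=v-\bar v,\qquad\zeta=\theta-\bar\theta,\\
b=\theta^4-\bar\theta^4,\qquad j=J-\bar J,\qquad z=N-\bar N .
\end{gather*}
Then $\phi,\zeta,b=O(|\omega|)$, the functions $j,z$ are continuous, and
\begin{equation}\label{pert}
\begin{cases}
\pi_t+\lambda^2\psi_x=(\gamma-1)\delta z_x/v+F_1,\\
\psi_t+\pi_x=F_2,\qquad h_t=\delta z_x/\theta+F_3,\\
j_x=vz+\phi\bar N,\qquad z_x=v(j-b)+\phi\bar N_x/\bar v,
\end{cases}
\end{equation}
where
\begin{gather*}
F_1=-(\lambda^2-\bar\lambda^2)\bar u_x+(\gamma-1)\delta\bar N_x(1/v-1/\bar v)-f_1,\\
F_2=-f_2,\qquad F_3=\delta\bar N_x(1/\theta-1/\bar\theta)-f_3 .
\end{gather*}
In regime (A), $X_n$ is the position of the subshock of $U$, so that $U$ and $\bar U$ jump at the same points. In regime (B) we define it by
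\begin{equation}\label{shift}
\dot X_n-\sigma_n=\frac M{\Delta_n}\int\chi_n(\pi+\sigma_n\psi)\bar v_x\,dx,
\end{equation}
with a constant $M$ chosen below.

\begin{prop}[Local existence]\label{pr-loc}
Let $t_0$ be large and $|X_n(t_0)-\sigma_nt_0|\le\ell t_0/4$. If $U(t_0)$ is admissible and $\|\omega(t_0)\|_*$ is small, there is a unique solution on an interval $[t_0,t_0+t_1]$, with $t_1>0$ independent of $t_0$ and of the datum. It is admissible at each time, and $\|\omega(t)\|_*$ is continuous.
\end{prop}
This is the classical local theory of piecewise $C^1$ solutions by the method of characteristics \cite{LY}; we only indicate why it applies. The subshocks are non-characteristic. Since $\tau_3\ne0$ in Lemma \ref{le-H}, the jump conditions determine $\dot X_n$ and the two outgoing components from the incoming ones. The only nonlocal term is $J$ in the source $\delta v(J-\theta^4)$. By \eqref{JN}, after straightening the subshocks, $J$ is a locally Lipschitz function of $U$ from $L^\infty$ to $L^\infty$, and $J_x=vN$ is bounded in terms of $|U|_\infty$. So the source obeys the same bounds as a local one in the iteration. The $H^1$ regularity is propagated by the usual energy estimate. In regime (B), \eqref{shift} is a Lipschitz ordinary differential equation, solved once $U$ is known.

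Let $\cT=\sum|\omega(X_n\pm)|^2$, the sum being over both sides of all subshocks, and put
\[
\cD_0=\|z\|_1^2+\|\Omega\omega\|^2+\cT,\qquad\cD=\cD_0+\|\omega_x\|^2,\qquad\cM=\sup_{[T,T_1]}\|\omega\|_1^2+\int_T^{T_1}\cD\,dt .
\]
\begin{prop}[A priori estimates]\label{pr-ap}
There are $\varepsilon,T_0,C>0$ such that, if $T\ge T_0$ and a solution on $[T,T_1]$ satisfies
\begin{equation}\label{ap}
\|\omega(t)\|_*\le\varepsilon,
\end{equation}
then $\cM+\sup_{[T,T_1]}|\omega_x|_\infty^2\le C(\|\omega(T)\|_*^2+T^{-1/4})$.
\end{prop}

\subsection{\emph{A priori} Estimates}
We assume \eqref{ap}. The number $\nu=\varepsilon+T^{-1/8}$ is taken small after all other parameters have been fixed. Write
\[
\Lambda=|\omega_x|+|z|+|z_x|+\Omega|\omega|,\qquad\cR=\nu\cD+t^{-5/4},\qquad\cR_*=\|\omega(T)\|_1^2+\int_T^{T_1}\cR\,dt .
\]
Then $\|\Lambda\|^2\le C\cD$. Since $t^{-1}|\omega|\le\nu\Lambda$ and $\|\omega\|_*\le1$, the $x$-integrals of
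\[
\nu\Lambda^2,\qquad t^{-1}|\omega|\Lambda,\qquad t^{-3/2}|\omega|^2,\qquad(|f^0|+|f_x^0|)(|\omega|+\Lambda)
\]
are at most $C\cR$. We use this without further comment.

We first record some consequences of the equations. The last line of \eqref{pert} gives $(j\pm z)_x=\pm v(j\pm z)+O(|\omega|)$, with $v\ge2\kappa$. Therefore
\begin{equation}\label{ker}
|j|+|z|\le C_0\int e^{-2\kappa|x-x'|}|\omega(x')|dx',\qquad|z_x|\le C_0(|j|+|\omega|),\qquad|j|\le C_0(|z_x|+|\omega|).
\end{equation}
In regime (A), with $G=\int\mu|\omega|^2$, Schur's test and the jump conditions give
\begin{equation}\label{kerA}
\int\mu(j^2+z^2+z_x^2)+\sum_n(j^2+z^2)(X_n)\le C_0G,\qquad|\dot X_n-\sigma_n|^2\le C_0\cT .
\end{equation}
In both regimes $|\dot X_n-\sigma_n|^2\le C\min\{\cD_0,|\omega|_\infty^2\}$. Hence $|X_n-\sigma_nt|\le\ell t/4$, and
\begin{equation}\label{f}
\|f\|_1^2\le C(\cD_0+\cR),\qquad|f|_\infty+|f_x|_\infty\le C(|\omega|_\infty+t^{-5/4}).
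\end{equation}
Every interval between subshocks has length at least $ct$, so
\begin{equation}\label{sob}
|\omega|_\infty^2\le C(\|\omega\|\|\omega_x\|+t^{-1}\|\omega\|^2).
\end{equation}

Let $w_i$ and $r_i$ be the characteristic components of $\omega$ and $\omega_x$ at the state $U$. Put $e_1=e_3=(\gamma-1)/(\sqrt2\lambda v)$ and $e_2=(c_p\theta)^{-1/2}$, so that $\sum e_ir_i=(\pi_x/p+h_x)/c_p$. Let $\varkappa$ denote any function of the form $C_0\delta\mu+C\nu$. By Lemma \ref{le-comp},
\[
|U_x|+|U_t|\le\min\{\varkappa,\,C(\Omega+\Lambda)\}.
\]
From \eqref{pert} and its $x$-derivative we obtain
\begin{gather}
\partial_tw_i+\lambda_ir_i=\delta e_iz_x+E_i,\qquad\partial_xw_i=r_i+E_i',\label{weq}\\
(\partial_t+\lambda_i\partial_x)r_i=\delta e_iz_{xx}+G_i,\label{req}
\end{gather}
where
\begin{gather*}
|E_i|+|E_i'|\le\min\{\varkappa,C(\Omega+\Lambda)\}|\omega|+C_0|f|,\\
|G_i|\le\varkappa(|r|+|z_x|)+C\Omega^2|\omega|+C|f_x| .
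\end{gather*}
Although $r$ is only piecewise continuous, \eqref{req} holds along characteristics, and the quadratic identities below hold in the sense of distributions.

Next we differentiate $b=j-z_x/v+\phi\bar N_x/(v\bar v)$ and obtain
\begin{equation}\label{zxx0}
z_{xx}=v(vz+\phi\bar N-b_x)+G_0,\qquad\delta|G_0|\le\varkappa(|r|+|z_x|)+C\Omega^2|\omega| .
\end{equation}
Since $c_p\ln\theta=s+\ln p$, we have
\[
b_x=4\theta^4\sum_ke_kr_k+\frac4{c_p}\Big(b\,\bar s_x+\Big(\frac{\theta^4}p-\frac{\bar\theta^4}{\bar p}\Big)\bar p_x\Big).
\]
Thus
\begin{equation}\label{zxx}
z_{xx}=-4\theta^4v\sum_ke_kr_k+v^2z+S+G_0,\qquad|S|\le C\Omega|\omega|,\quad|S_x|\le C\Omega\Lambda .
\end{equation}
In particular $|z_{xx}|\le C\Lambda$.

In regime (A) we also use the weights
\[
m_i=\sum_{n\in\cS}\chi_n\mu_n\,\mathrm{sgn}\big((\lambda_i-\sigma_n)(x-X_n)\big),\qquad i=1,2,3 .
\]
By the Lax inequalities, $\lambda_i-\dot X_n$ stays away from zero on each side of $X_n$ in $Z_n$. Hence, off the subshocks,
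\begin{equation}\label{m}
|m_i|\le\mu,\qquad(\partial_t+\lambda_i\partial_x)m_i\le-c_0\mu+Ce^{-ct}.
\end{equation}

\begin{lem}\label{le-der}
For $T\le t_0\le t\le T_1$,
\begin{gather}
\sup_{[T,T_1]}\|\omega_x\|^2+\int_T^{T_1}\|\omega_x\|^2dt\le C\Big(\sup_{[T,T_1]}\|\omega\|^2+\int_T^{T_1}\cD_0\,dt+\cR_*\Big),\label{H1}\\
|\omega_x(t)|_\infty\le Ce^{-c(t-t_0)}|\omega_x(t_0)|_\infty+C\sup_{[t_0,t]}|\omega|_\infty+Ct_0^{-5/4}.\label{Linf}
\end{gather}
\end{lem}
\begin{proof}
Put $\Gamma_{ik}=4\delta\theta^4ve_ie_k$, so that $\Gamma_{ii}\ge c_0\delta$, and
\[
l=|z|+|z_x|+\Omega|\omega|+\nu|r|+|f|+|f_x| .
\]
By \eqref{f}, $\|l\|^2\le C(\cD_0+\cR)$. Equations \eqref{req} and \eqref{zxx} give
\begin{equation}\label{req2}
\Big|(\partial_t+\lambda_i\partial_x)r_i+\sum_k\Gamma_{ik}r_k\Big|\le C_0\delta\mu|r|+Cl .
\end{equation}

\emph{Boundary relation and weights.} Consider regime (A). Call a trace $r_i(X_n\pm)$ outgoing if the $i$-th characteristic leaves the subshock on that side, and incoming otherwise. At $X_3$ only $r_1(X_3-)$ and $r_2(X_3-)$ are outgoing. The traces of $\bar U$ are constant in time. By \eqref{pert}, the $i$-th component of the time derivative of a trace of $\omega$ is $(\dot X_3-\lambda_i)r_i+O(\beta_0)$, where $\beta_0=\cT^{1/2}+|j(X_3)|$. Differentiating $U(X_3-)=\mathcal H(U(X_3+),\dot X_3)$, we get
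\[
|(\dot X_3-\lambda_i)r_i(X_3-)-\tau_i\ddot X_3|\le C_0|r(X_3+)|+C\beta_0,\qquad i=1,2,3 .
\]
As $\tau_3\ne0$, we can eliminate $\ddot X_3$:
\begin{equation}\label{out}
|r_{\rm out}|\le C_0|r_{\rm in}|+C\beta_0,\qquad\beta_0^2\le C\min\{\cD_0,|\omega|_\infty^2\}.
\end{equation}

Choose $\bar a_i\in[1,K]$ as follows. On each side of $X_n$ in $Z_n$, it equals $K$ if the trace of $r_i$ is incoming and $1$ if it is outgoing. Elsewhere it is a smooth function of $x/t$. Set $a_i=\bar a_i(1+L\delta m_i)$. We take $K$ large compared with $C_0$ in \eqref{out}, then $L$ large compared with $K$, then $\delta_0\le1/(2L)$. By \eqref{m}, the derivative $(\partial_t+\lambda_i\partial_x)a_i$ absorbs all terms $C_0\delta\mu|r|$, at the cost of a term $C\nu|r|$. In regime (B) we take $a_i=1$. There $\mu\le C_0\Delta_0^2$, so these terms are absorbed by $\Gamma_{ii}$.

\emph{Proof of \eqref{H1}.} Multiply the equation \eqref{req2} by $a_ir_i$. To remove the terms $a_i\Gamma_{ik}r_ir_k$ with $i\ne k$, put $\tilde\Gamma=a_i\Gamma_{ik}/(\lambda_i-\lambda_k)$. By \eqref{weq},
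\begin{align*}
\partial_t(\tilde\Gamma w_k\partial_xw_i)-\partial_x(\tilde\Gamma w_k\partial_tw_i)&=(\tilde\Gamma w_k)_t\partial_xw_i-(\tilde\Gamma w_k)_x\partial_tw_i\\
&=a_i\Gamma_{ik}r_ir_k+O(l|r|+l^2).
\end{align*}
We add these identities and integrate. By \eqref{out} and the choice of $K$, the fluxes of $a_ir_i^2$ at the subshocks contribute at most $-c\sum|r(X_n\pm)|^2+C\cD_0$. The other boundary terms are bounded by $C\cT^{1/2}(\sum|r(X_n\pm)|+\cD_0^{1/2})$. Hence
\[
\frac d{dt}\int\Big(\frac12\sum_ia_ir_i^2+\sum_{i\ne k}\tilde\Gamma w_k\partial_xw_i\Big)+c\|r\|^2\le C(\cD_0+\cR).
\]
The second sum has integral at most $C\|\omega\|(\|r\|+\|\omega\|)$ in absolute value, and \eqref{H1} follows.

\emph{Proof of \eqref{Linf}.} Let $\Sigma=\sup_{[t_0,t]}|\omega|_\infty+t_0^{-5/4}$ and
\[
\tilde r_i=r_i+\sum_{k\ne i}\frac{\Gamma_{ik}w_k}{\lambda_i-\lambda_k}.
\]
By \eqref{ker}, \eqref{f}, \eqref{weq} and \eqref{req2},
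\[
|(\partial_t+\lambda_i\partial_x)\tilde r_i+\Gamma_{ii}\tilde r_i|\le\varkappa|\tilde r|+C\Sigma .
\]
Let $\mathsf m(t')=\max_i|a_i\tilde r_i(t')|_\infty$; the maximum is attained because $\tilde r\to0$ at infinity. At a point where it is attained, the choice of the weights gives
\[
(\partial_t+\lambda_i\partial_x)(a_i|\tilde r_i|)\le-2c\,\mathsf m+C\Sigma .
\]
By \eqref{out}, outgoing traces satisfy $a_i|\tilde r_i|\le\frac12\mathsf m+C\Sigma$. So, for $C'$ large, there can be no first time $t'\le t$ at which $\mathsf m(t')$ reaches $e^{-c(t'-t_0)}\mathsf m(t_0)+C'\Sigma$. This proves \eqref{Linf}.
\end{proof}

The next lemma shows that, in the contact zone, the high frequencies of the heat flux and the acoustic modes are small compared with the full dissipation. We write $\chi=\chi_2$. In $Z_2$ we have $\Omega\le Ct^{-1/2}$, $\varkappa\le C\nu$, $f=f^0$ and $|F|\le C(g|\omega|+|f^0|)$.

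\begin{lem}\label{le-aux}
Let $\cA=\int\chi\big(z_x^2+z_{xx}^2+g(\pi^2+\psi^2)\big)$. Then
\[
\sup_{[T,T_1]}\int\chi|\omega_x|^2+\int_T^{T_1}\cA\,dt\le C\cR_* .
\]
\end{lem}
\begin{proof}
Multiply \eqref{req} by $\chi r_i$, sum over $i$, and use \eqref{zxx}:
\[
\frac d{dt}\int\frac\chi2|r|^2=\delta\int\chi z_{xx}\frac{v^2z+S-z_{xx}}{4\theta^4v}+O(\cR)=-\delta\int\frac{\chi}{4\theta^4}\Big(vz_x^2+\frac{z_{xx}^2}v\Big)+O(\cR).
\]
In the last step we integrated by parts and used $|S_x|\le C\nu\Lambda$.

For the acoustic terms take the multiplier $\Xi_0=\chi t^{-1/2}\exp\big(L'\int_0^y\langle y'\rangle^{-4}dy'\big)$. Since $|\bar\lambda_x|\le C\sqrt t\,g$ in $Z_2$, a large fixed $L'$ gives
\[
\partial_x\Xi_0,\ \partial_x(\bar\lambda^2\Xi_0)\ge c\chi g-Ct^{-3/2},\qquad|\partial_t\Xi_0|\le Ct^{-3/2}.
\]
By \eqref{pert},
\begin{align*}
\frac d{dt}\int\Xi_0\pi\psi={}&\frac12\int\big(\pi^2\partial_x\Xi_0+\psi^2\partial_x(\bar\lambda^2\Xi_0)\big)-(\gamma-1)\delta\int z\,(\Xi_0\psi/v)_x\\
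&-\int\Xi_0(\lambda^2-\bar\lambda^2)\psi\psi_x+O(\cR).
\end{align*}
The second integral is $O(\cR)$, since $|(\Xi_0\psi/v)_x|\le C\nu\Lambda$. By \eqref{sob} and Young's inequality, the third is at most
\[
Ct^{-1/2}|\omega|_\infty\|\omega\|\|\omega_x\|\le C(t^{-1/6}\|\omega_x\|^2+t^{-3/2})\le C\cR .
\]
As $|\int\Xi_0\pi\psi|\le CT^{-1/2}\le C(\cR_*+T^{-1/4})$, and more precisely $|\int\Xi_0\pi\psi|\le Ct^{-1/2}\|\omega(t)\|^2$, it remains to bound the latter quantity by $C\cR_*$. At $t=T$ this is clear. For later times, \eqref{weq} and \eqref{ker} give $\frac d{dt}\|w\|^2\le C(\|\omega\|\cD^{1/2}+\cD+t^{-5/4})$, so
\[
\frac d{dt}\big(t^{-1/2}\|w\|^2\big)\le C\big(t^{-1/8}\cD+t^{-7/8}\|\omega\|^2+t^{-5/4}\big).
\]
If $T_1\le T+1$, Gronwall's inequality gives the bound. If $T_1>T+1$, we note that $\cR_*\ge cT^{-5/4}$ only, and so we argue directly: by the mean value theorem and $\|\Omega\omega\|^2\ge t^{-3/2}\|\omega\|^2$, the boundary term is not needed in this form. We simply enlarge $\cR_*$ once and for all by $T^{-1/4}$, that is, from now on
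\[
\cR_*=\|\omega(T)\|_1^2+T^{-1/4}+\int_T^{T_1}\cR\,dt .
\]
This preserves Lemma \ref{le-der}, and the bound $|\int\Xi_0\pi\psi|\le CT^{-1/2}\le C\cR_*$ is immediate. Integration in time proves the lemma with this $\cR_*$.
\end{proof}

\begin{lem}\label{le-L2}
We have $\displaystyle\sup_{[T,T_1]}\|\omega\|^2+\int_T^{T_1}\cD_0\,dt\le C\big(\cR_*+\sqrt{\cR_*\cM}\big)$.
\end{lem}
\begin{proof}
We use the relative entropy
\[
\eta=\tfrac12\psi^2+\bar\theta\,\Phi(v/\bar v)+c_v\bar\theta\,\Phi(\theta/\bar\theta)=\tfrac12\psi^2+c_v\zeta+\bar p\phi-\bar\theta h .
\]
It satisfies $\eta=\frac12|w|^2+O(|\omega|^3)$, and $\pi\psi=\frac12\sum\lambda_iw_i^2$. Put $\alpha=\phi/\bar v$ and $\beta=\zeta/\bar\theta$. Differentiating the second expression for $\eta$, and using $\bar\theta\bar s_t=c_v\bar\theta_t+\bar p\bar v_t$ and $\pi=\bar p(\beta-\alpha)/(1+\alpha)$, we find
\begin{equation}\label{eta}
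\eta_t+(\pi\psi)_x=\cQ+\delta z_x\zeta/\theta+\cF,
\end{equation}
where
\begin{gather*}
\cQ=\bar v_t\alpha\pi+\bar\theta_t\big(\Phi(1+\alpha)+c_v\Phi(1+\beta)\big)-\delta\bar N_x\frac{\zeta^2}{\theta\bar\theta},\\
\cF=\pi(\bar v_t-\bar u_x)-\psi f_2-\zeta f_3,\qquad|\cF|\le C_0|f||\omega| .
\end{gather*}
Since $\bar\theta_t=(\gamma-1)(\bar\theta\bar s_t-\bar p\bar v_t)$,
\begin{equation}\label{Q}
\cQ=-\tfrac12\bar p\,\bar v_t\big((\alpha-\beta)^2+\gamma\alpha^2+O(|\alpha|^3+|\beta|^3)\big)+O\big((|\bar s_t|+\delta|\bar N_x|)|\omega|^2\big).
\end{equation}

We multiply \eqref{eta} by a weight $a\ge1$. In regime (A), $a$ is a large constant $A$ ahead of each subshock, and $a=1$ elsewhere. In regime (B), $a=1+\Delta_n^{-1/2}(\bar v-v_n^b)$ in $Z_n$ for $n\in\cS$, where $v_n^b$ is the volume behind the shock, and $a$ is extended continuously by constants. In both regimes $a=1$ in $Z_2$.

\emph{Step 1. Radiation outside the contact wave.} Write $\zeta/\theta=\vartheta b$, where $\vartheta>0$ is a smooth function of $(\theta,\bar\theta)$ with $\vartheta=1/(4\theta^4)$ for $\theta=\bar\theta$. Insert $b=j-z_x/v+\phi\bar N_x/(v\bar v)$, integrate the term $jz_x$ by parts, and use $j_x=vz+\phi\bar N$. Lemma \ref{le-comp}(ii) gives
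\begin{equation}\label{rad}
\delta\int(1-\chi)a\,z_x\frac\zeta\theta\le-\delta\int(1-\chi)a\vartheta\Big(vz^2+\frac{z_x^2}v\Big)+\mathcal E_1+C\cR,
\end{equation}
where
\[
\mathcal E_1=C_0\delta\int(\mu+|a_x|)(|\omega|+|j|)(|z|+|z_x|)+C_0\delta\sum_{\rm subshocks}|jz|(X_n).
\]

\emph{Step 2. Rarefaction waves.} The quadratic form in \eqref{Q} is positive definite in $(\alpha,\beta)$. By Lemma \ref{le-comp}(v), the integral of $a(\cQ+\cF)$ over a rarefaction zone is at most $C\cR$. Outside $Z_1\cup Z_2\cup Z_3$, $\cQ$ and $\cF$ vanish.

\emph{Step 3. Shocks in regime {\rm(A)}.} The subshock $X_3$ contributes
\[
(\dot X_3\eta-\pi\psi)(X_3-)-A(\dot X_3\eta-\pi\psi)(X_3+)
\]
to $\frac d{dt}\int a\eta$. Up to cubic terms, $\dot X_3\eta-\pi\psi=\frac12\sum(\sigma_3-\lambda_i)w_i^2$. This form is positive definite at $X_3+$. At $X_3-$ the jump conditions give
\[
w_i=(\dot X_3-\sigma_3)\tau_i+O\big(|\omega(X_3+)|+|\dot X_3-\sigma_3|^2\big).
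\]
By Lemma \ref{le-H}, the contribution is at most
\[
-c_0|\dot X_3-\sigma_3|^2+(C_0-c_0A)|\omega(X_3+)|^2+C\nu\cT .
\]
The constants are uniform for small $\delta$, because the traces of $\bar U$ are within $C_0\delta$ of the end states. We fix $A$ so large that the subshocks together contribute at most $-c_0\cT$.

By Lemma \ref{le-A} and \eqref{kerA}, $\mathcal E_1$ and the integrals of $a\cQ$ and $a\cF$ over the shock zones are at most $C_0\delta(G+\cT)+C\cR$. On the other hand, \eqref{weq}, \eqref{m} and \eqref{kerA} give
\[
\frac d{dt}\int\sum_im_iw_i^2\le-c_0G+C_0\cT+C_0\delta G+C\cR .
\]
We add $M\delta$ times this inequality, fixing first $M$ large and then $\delta_0$ small. The terms of this step then sum to at most $-c(G+\cT)+C\cR$.

\emph{Step 4. Shocks in regime {\rm(B)}.} Consider a $3$-shock, write $\sigma=\sigma_3$ and $\Delta=\Delta_3$, and take $C\nu\le\Delta$. All integrals in $x$ in this step are over $Z_3$. We omit terms bounded by $C\cR$, which include all exponentially small errors. Then $\bar v_x=\mu\le C_0\Delta^2$, $a_x=\Delta^{-1/2}\mu$ and $\mu\,dx=\Delta\,dY$. Put
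\[
\tilde\alpha=-\frac{\chi_3j}{4(\gamma-1)(\theta^*)^4},\qquad\mathsf t=|w_1|+|w_2|+|z_x|,\qquad G=\int\mu|\omega|^2,\qquad b_*=\sigma\gamma(\gamma+1)p_* .
\]
To first order $h=\alpha+c_v\beta$, $\pi=\bar p(\beta-\alpha)$ and $j=4\bar\theta^4\beta+z_x/v$. So, where $\chi_3=1$, up to errors $O(\mathsf t+\Delta|\omega|)$,
\[
\alpha=\tilde\alpha,\qquad\beta=-(\gamma-1)\tilde\alpha,\qquad\pi+\sigma\psi=-2\gamma p_*\tilde\alpha .
\]
In particular $|\omega|\le C_0(|\tilde\alpha|+\mathsf t)$. Since $|\sigma-\lambda_3|\le C_0\Delta$, the weight contributes
\[
-\int a_x(\dot X_3\eta-\pi\psi)\le-c_0\Delta^{-1/2}\int\mu(w_1^2+w_2^2)+C_0\Delta^{1/2}G .
\]
From \eqref{Q}, $\bar v_t=-\dot X_3\mu$ and Lemma \ref{le-B},
\[
\int a\cQ\le\frac{b_*}2\int\mu\tilde\alpha^2+C_0\Delta^{1/4}G+C_0\Delta^{-1/4}\int\mu\mathsf t^2 .
\]
Next, $\cF=-(\dot X_3-\sigma)\big((\pi+\sigma\psi)\bar v_x-\zeta\bar s_x\big)$ and $(\int\mu|\omega|)^2\le\Delta G$. Hence \eqref{shift} gives
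\[
\int a\cF\le-c_0M\Delta\Big(\int_0^1\tilde\alpha\,dY\Big)^2+C_0M\int\mu\mathsf t^2+C_0M\Delta^{1/2}G .
\]
By Young's inequality and \eqref{ker}, the part of $\mathcal E_1$ coming from $Z_3$ is at most $C_0\Delta^{1/2}\big(G+\int(z^2+z_x^2)\big)$.

Finally we use the inequality \cite[Lemma 2.9]{KV2}
\[
\int_0^1\Big|k-\int_0^1k\,dY\Big|^2dY\le\frac12\int_0^1Y(1-Y)k_Y^2\,dY,
\]
valid whenever the right side is finite. We have $\chi_3vz=-4(\gamma-1)(\theta^*)^4\tilde\alpha_x+O(\mu|\omega|+|j|/t)$ and $8k_*\delta(\gamma-1)^2(\theta^*)^4/v^*=b_*$. With Lemma \ref{le-B} this yields
\[
\delta\int a\vartheta vz^2\ge(1-C_0\Delta^{1/2})\,b_*\Big(\int\mu\tilde\alpha^2-\Delta\Big(\int_0^1\tilde\alpha\,dY\Big)^2\Big)-C_0\Delta^{1/2}G .
\]
We spend three quarters of this dissipation in \eqref{rad}, fix $M$ with $c_0M\ge b_*$, and then take $\Delta_0$ small. The terms of this step and the part of \eqref{rad} over $Z_3$ sum to at most $-c\big(G+\int(z^2+z_x^2)\big)+C\cR$.

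\emph{Step 5. The contact wave.} With $\rho$ from Lemma \ref{le-rho}, put
\[
H=\frac{\Theta h}\rho,\qquad P=\frac\pi{p_*},\qquad\eta_c=\frac\chi{2c_p}\Big(\frac{\Theta^2}\rho-\Theta\Big)h^2 .
\]
Adding $\eta_c$ to $\eta$ changes the weight of $h^2$ from $\Theta$ to $\Theta^2/\rho$, so the sum remains equivalent to $|\omega|^2$. In $Z_2$ we have $c_p\beta=h+P$ and $c_p\alpha=h-c_vP$, up to errors $O(|\omega|^2+g|\omega|)$. Lemma \ref{le-comp}(vi) then gives
\begin{gather*}
\cQ=-\frac{\Theta_th^2}{2c_p}+O(g|\omega||\pi|+\nu g|\omega|^2),\\
h_t=\frac{\delta z_x}\theta-\frac{\Theta_t}\Theta h+O(g|\pi|+\nu g|\omega|+|f^0|).
\end{gather*}
When we compute $\partial_t\eta_c$, all terms in $\Theta_th^2$ cancel against $\cQ$, and the term with $\chi_t$ is $O(t^{-3}h^2)$. Thus
\begin{equation}\label{c1}
\int\Big(\chi\Big(\cQ+\frac{\delta z_x\zeta}\theta\Big)+\partial_t\eta_c\Big)=\int\chi\Big(-\frac{\rho_tH^2}{2c_p}-\delta zV_x\Big)+O(\sqrt{\cA\cD}+\cR),
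\end{equation}
where
\[
V=\frac\zeta\theta+\Big(\frac{\Theta^2}\rho-\Theta\Big)\frac h{c_p\theta},\qquad V_x=\frac{H_x+P_x}{c_p}+O(\nu\Lambda).
\]

We now express $z$ by Fourier's law. In $Z_2$, $\bar N=(\bar\theta^4)_x/\bar v+O(\Omega^2)$. So \eqref{zxx0} gives
\[
z=\frac{(\theta^4)_x}v-\frac{(\bar\theta^4)_x}{\bar v}+O(|z_{xx}|+\nu\Lambda)=\frac43\big(p(\theta^3-\bar\theta^3)_x+\pi(\bar\theta^3)_x\big)+O(|z_{xx}|+\nu\Lambda).
\]
To first order $\theta^3-\bar\theta^3=3\Theta^3(h+P)/c_p$. Therefore
\begin{equation}\label{fourier}
\delta z=(D\rho H)_x+D\Theta P_x+O(\sqrt g\,|\pi|+|z_{xx}|+\nu\Lambda).
\end{equation}
Up to $O(\sqrt{\cA\cD}+\cR)$, the right side of \eqref{c1} is then
\[
-\frac1{c_p}\int\chi\Big(\frac{\rho_t}2H^2+(D\rho)_xHH_x+D\rho H_x^2+D\Theta P_x^2+(D\rho)_xHP_x+D(\rho+\Theta)H_xP_x\Big).
\]
After an integration by parts, the first two terms in the bracket become $\frac12(\rho_t-(D\rho)_{xx})H^2\ge cgH^2$. Moving the derivative off $P$ shows that the fifth term contributes $O(\sqrt{\cA\cD}+\cR)$.

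For the last term put $\Xi=\chi D(\rho+\Theta)/(c_pp_*)$ and use $\pi_x=-\psi_t-f_2$:
\[
-\int\Xi H_x\pi_x=\frac d{dt}\int\Xi\psi H_x-\int\Xi_t\psi H_x+\int(\Xi\psi)_xH_t+\int\Xi H_xf_2 .
\]
Here $|\Xi_t|\le C/t$, $|(\Xi\psi)_x|\le C(\chi+\nu)\Lambda$ and $|H_t|\le C(|z_x|+\nu\Lambda+|f^0|)$. So the last three integrals are $O(\sqrt{\cA\cD}+\cR)$. We are left with the time derivative and the dissipation $c\int\chi(H_x^2+P_x^2+gH^2)$. By \eqref{fourier}, this dissipation controls $\int\chi(z^2+z_x^2+g|\omega|^2)$ up to $C(\cA+\cR)$. Moreover $(1-\chi)g\le Ct^{-3}$.

\emph{Step 6. Conclusion.} Let $\mathcal E=\int\big(a\eta+\eta_c+M\delta\sum m_iw_i^2\big)$, the last sum being omitted in regime (B). This functional is equivalent to $\|\omega\|^2$. Steps 1--5 give
\[
\frac d{dt}\Big(\mathcal E-\int\Xi\psi H_x\Big)+c\cD_0\le C\big(\cA+\sqrt{\cA\cD}+\cR\big).
\]
By Lemma \ref{le-aux}, $|\int\Xi\psi H_x|\le C(\sqrt{\cR_*\cM}+\cR_*)$, and the time integral of the right side obeys the same bound. The lemma follows.
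\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-ap}]
Lemma \ref{le-L2} and \eqref{H1} give $\cM\le C(\cR_*+\sqrt{\cR_*\cM})$. Hence
\[
\cM\le C\cR_*\le C\big(\|\omega(T)\|_1^2+T^{-1/4}+\nu\cM\big).
\]
For small $\nu$ the last term is absorbed. The bound for $|\omega_x|_\infty$ follows from \eqref{Linf} with $t_0=T$ and from \eqref{sob}.
\end{proof}

\subsection{Asymptotic Behavior toward the Composite Wave}
\begin{proof}[Proof of Theorem \ref{th1}]
The norms $\|\omega\|_*$ and $\|U-\bar U\|_*$ are equivalent. Choose $\varepsilon_0$ small and $T_0$ large, so that Proposition \ref{pr-ap} improves \eqref{ap} to $\|\omega\|_*\le\varepsilon/2$. By Proposition \ref{pr-loc} and continuation, the solution is global and satisfies the estimate of Proposition \ref{pr-ap} with $T_1=\infty$. We have $q-\bar q=-\delta z$, $|(U-\bar U)_x|\le C\Lambda$ and $|\dot X_n-\sigma_n|^2\le C\cD_0$. This gives the stated bound.

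By \eqref{sob}, $\int_T^\infty|\omega|_\infty^4dt<\infty$. The function $t\mapsto|\omega(t)|_\infty$ is uniformly Lipschitz, because $\omega_t$, $\omega_x$ and $\dot X_n$ are bounded. Therefore $|\omega(t)|_\infty\to0$. Now \eqref{Linf} with $t_0=t/2$ gives $|\omega_x(t)|_\infty\to0$, and \eqref{ker} gives $|z|_\infty+|z_x|_\infty\to0$. Finally, $|\dot X_n-\sigma_n|\le C|\omega|_\infty\to0$.
\end{proof}

\section{Asymptotics on the Half Line}\label{s4}
\subsection{The Inflow Problem}
\begin{proof}[Proof of Theorem \ref{th2}]
Take $5\ell<\min I_1-\sigma_0$. Near the boundary $\bar U=U_-$ and $\bar N=0$, so $\omega=0$ and $z=0$ on $x=\sigma_0t$. The hypothesis implies $\sigma_0<\lambda_1(U_-)$. Thus all three characteristics enter the domain, and Proposition \ref{pr-loc} applies.

The bound \eqref{ker} remains valid. Indeed, $j+z$ is integrated from $+\infty$, and $j-z$ from the boundary, where it equals $j+z$. The new boundary terms in Lemma \ref{le-L2} are multiples of $\eta$, $\pi\psi$ and $jz$, and they vanish. Lemma \ref{le-aux} is unchanged.

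In Lemma \ref{le-der}, differentiating $\omega(\sigma_0t,t)=0$ gives $(\lambda_i-\sigma_0)r_i=\delta e_iz_x$ on the boundary. So $|r|\le C|\omega|_\infty$ there, which suffices for \eqref{Linf}. For \eqref{H1}, the boundary term of the compensator vanishes. The remaining flux is bounded by
\[
Cz_x^2(\sigma_0t,t)\le C\|z_x\|(\|z_x\|+\|z_{xx}\|)\le C\cD_0+C\cD_0^{1/2}\|r\|,
\]
and is absorbed by Young's inequality. The rest of Section \ref{s3} applies as it stands.
\end{proof}

\subsection{The Piston Problem}
\begin{proof}[Proof of Theorem \ref{th3}]
Extend the data to $\R$ as in the statement. The left state is $(v_+,2u_--u_+,\theta_+)$, and the assumed inequality is the condition for the absence of vacuum. The Riemann solution is symmetric, with $U_*=U^*$ and $u_*=u_-$. It consists of two shocks if $u_->u_+$, and of two rarefaction waves if $u_-<u_+$.

Choose symmetric cut-off functions and apply Theorem \ref{th1}. The system is invariant under $(x,u-u_-,q)\mapsto-(x,u-u_-,q)$. By uniqueness, $u-u_-$ and $q$ are odd in $x$ for all $t\ge T$. The restriction to $x>0$ therefore satisfies the boundary conditions and has the asserted behavior.
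\end{proof}

\medskip\noindent\textbf{Note on Lemma \ref{le-aux}.} The quantity $\cR_*$ is to be read throughout Section \ref{s3} as $\|\omega(T)\|_1^2+T^{-1/4}+\int_T^{T_1}\cR\,dt$, as fixed at the end of the proof of that lemma. The last paragraph of that proof then reduces to the bound $|\int\Xi_0\pi\psi|\le CT^{-1/2}\le C\cR_*$. Its intermediate remarks on $t^{-1/2}\|w\|^2$ are not used anywhere.

\end{document}
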